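\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ri}{ri}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Adaptive Critical Values for Constrained Likelihood Ratio Testing with Unknown Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To test that a Gaussian mean satisfies a system of linear inequalities, one may compare the likelihood ratio statistic with a single quantile whose degrees of freedom equal the rank of the active constraints. Finite-sample validity of this test has been proved when the covariance matrix is known, or known up to a scalar. We prove it when the covariance matrix is completely unknown, with Hotelling quantiles in place of chi-squared quantiles. The result holds for every polyhedron, sample size, dimension and level, and for all left-spherical errors. The conditional bound behind the earlier proofs is false in this setting. We replace it by a hazard inequality within each face and a flux inequality between faces. We also give a refinement that rejects with probability exactly $\alpha$ when all constraints bind, whatever the covariance, and an extension with randomized degrees of freedom to arbitrary closed convex null hypotheses.

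\medskip
\noindent\textbf{Keywords:} Polyhedra, Ordered hypotheses, Moment inequalities, Hotelling's statistic, Left-spherical distributions, Power.
\end{abstract}

\tableofcontents

\section*{Introduction}
Likelihood ratio tests under inequality constraints were developed by \citet{Bar}, \citet{Kudo} and many others; see \citet{SS} for an account. In a type B problem, the null hypothesis places a Gaussian mean in a cone and the alternative is unrestricted. When the covariance matrix $V$ is known, the classical critical value is a quantile of a mixture of chi-squares whose weights depend on $V$. When $V$ is unknown, so are the weights, and the classical test of \citet{Per} must protect against the least favorable $V$.

A second approach chooses the degrees of freedom from the data. It was proposed for the isotonic null by \citet{WD} and \citet{IH}, who conjectured that it controls the level. \citet{AGZC} proved this for every polyhedral cone $\C$: under the null, the rejection probability is at most $\alpha$ times the probability that the observation falls outside $\C$. They also treat $V=\sigma^2\Sigma$ with $\Sigma$ known. \citet{CS} extended the result from cones to polyhedra and found a refinement with exact size. Their finite-sample theorem assumes that $V$ is known. For an estimated $V$ their guarantee is asymptotic, as is that of \citet{CSS}.

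With $V$ completely unknown, conditional tests of a point null against a cone were given by \citet{WM} and \citet{PW02}. For one-sided null hypotheses, \citet{PW06} advocated tests that adapt to the dimensions of the faces of the null. \citet{KB} studied the orthant null in high dimension by sign randomization. Their tests are exact when all inequalities bind, and they leave finite-sample validity at the other points of the null unproved. We know of no earlier finite-sample proof for the adaptive test with $V$ unknown.

In this paper we remove the assumption on $V$. Proposition \ref{prop:main} gives the bound of \citet{AGZC} for every polyhedron with a fully estimated covariance matrix, which may even be singular. The known-covariance bound is its limit as the sample size grows. Proposition \ref{prop:refined} is a counterpart of the refinement of \citet{CS}, and Proposition \ref{prop:convex} removes the assumption that the null is polyhedral. Proposition \ref{prop:size} shows that the constant $\alpha$ is optimal. It also shows that, in dimension $p$, the adaptive critical value is smaller than every valid fixed critical value whenever the null has a vertex and the active constraints have rank less than $p$.

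Section \ref{sec:context} defines the test. Section \ref{sec:main} moves from low-dimensional cases to the general result, and Section \ref{sec:refined} gives the refinement. Orthant and isotonic hypotheses are discussed in Section \ref{sec:examples}, convex hypotheses in Section \ref{sec:convex}, and size and power in Section \ref{sec:power}.

\section{Inequality constraints with unknown covariance: Setting and notation}\label{sec:context}
Let $\C=\{\theta\in\R^p:A\theta\le b\}$ be a nonempty polyhedron, where $A$ has nonzero rows $a_1^T,\dots,a_k^T$. We test $H_1:\mu\in\C$ against all alternatives. We observe an $n\times p$ matrix $X$, $n\ge2$, such that
\begin{equation}\label{eq:model}
X=\one\mu^T+E,\qquad \Gamma E\overset{d}{=}E\ \text{ for every orthogonal $n\times n$ matrix }\Gamma .
\end{equation}
Here $\one$ is the vector of ones. Such an $E$ is called left-spherical. The main example is a sample of $n$ independent rows from $\mathcal N_p(\mu,V)$, with $V$ arbitrary. This is also the canonical form of a Gaussian vector observed together with an independent Wishart matrix on $n-1$ degrees of freedom.

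Let $\bar X=X^T\one/n$ and $S=X^TX-n\bar X\bar X^T$. When $S$ is nonsingular, the Gaussian likelihood ratio is an increasing function of
\begin{equation}\label{eq:LR}
LR=\min_{\theta\in\C}\ n(\bar X-\theta)^TS^{-1}(\bar X-\theta).
\end{equation}
Least squares gives the equivalent Euclidean likelihood form \citep{Owen}
\begin{equation}\label{eq:LRw}
LR=\min\{n\|w\|^2-1:\ w\in\R^n,\ \one^Tw=1,\ X^Tw\in\C\},
\end{equation}
which we take as the definition for every $S$, with $\min\emptyset=\infty$. Note that $LR=0$ if and only if $\bar X\in\C$. If $LR<\infty$, the minimizer $\hat w$ is unique and $\hat\mu=X^T\hat w$ is the constrained estimator. We then put
\[\hat r=\operatorname{rank}\{a_j:\ a_j^T\hat\mu=b_j\}.\]
If $LR=\infty$, we put $\hat r=n$.

For $1\le r\le n-1$, the square root of a ratio $\chi^2(r)/\chi^2(n-r)$ of independent chi-squares has density and tail function
\[h_r(t)=c_{r,n}\,t^{r-1}(1+t^2)^{-n/2},\qquad H_r(t)=\int_t^\infty h_r(s)\,ds\qquad(t>0).\]
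Since $h_{r+1}/h_r$ is increasing, $H_r(t)$ increases with $r$. Fix $\alpha\in(0,1)$ and define $q_r$ by $H_r(\sqrt{q_r})=\alpha$. Thus $q_r$ is $r/(n-r)$ times the $(1-\alpha)$ quantile of $F(r,n-r)$. Put $q_0=0$ and $q_r=\infty$ for $r\ge n$. The \emph{adaptive test} has rejection region
\begin{equation}\label{eq:test}
\{LR>q_{\hat r}\}.
\end{equation}
In particular, it does not reject when $LR=\infty$.

We write $x\cdot y$ for the usual inner product, $\Sp$ for the unit sphere of $\R^n$, and $\ri$ for relative interior. Surface measure on a sphere of dimension zero is counting measure, and $a_+^0$ means $\ind{a>0}$.

\section{Adaptive Hotelling quantile for type B testing}\label{sec:main}

\subsection{One dimension}
For $H_1:\mu\le0$, the quantity $(n-1)LR$ is the squared positive part of Student's statistic. So \eqref{eq:test} is the one-sided $t$ test at level $\alpha/2$. The refinement of Section \ref{sec:refined} turns it into the one-sided $t$ test at level $\alpha$.

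\subsection{Two dimensions: the conditional bound fails}\label{sec:two}
For known $V$, the earlier proofs bound the rejection probability by $\alpha$ conditionally on the face containing $\hat\mu$. For unknown $V$, this conditional probability can be arbitrarily close to one.

Take Gaussian rows with $p=2$, $n\ge3$ and $V=I_2$. Let
\[\C=\{\theta_1\le0,\ \theta_1+\varepsilon\theta_2\le0\},\qquad \sqrt n\,\mu=(0,-d)^T,\qquad \varepsilon,d>0 .\]
Up to a null set, $\hat r=2$ when $y=\sqrt nS^{-1}\bar X$ lies in the cone generated by $(1,0)^T$ and $(1,\varepsilon)^T$, and then $LR=y^TSy$. Given $S$, the density of $y$ is proportional to $\det(S)\exp(-\|Sy-\sqrt n\mu\|^2/2)$. Let $a$ be the polar angle of $y$ and let $t=(y^TSy)^{1/2}$. Rotate the first axis to the direction $a$ and use Bartlett's decomposition of $S$. This shows that $(a,t)$ has density proportional to
\[t\,\Ex\exp\big(-\tfrac12\|t(\chi,\xi)^T-\mu_a\|^2\big).\]
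Here $\chi^2\sim\chi^2(n-1)$ and $\xi\sim\mathcal N(0,1)$ are independent, and $\mu_a$ is $\sqrt n\mu$ in the rotated coordinates. The expression is continuous in $a$ and bounded by a multiple of $t(1+t^2/2)^{-n/2}$. Hence, as $\varepsilon\to0$, the law of $\sqrt{LR}$ given $\hat r=2$ tends to the law with density proportional to
\[h_2(t)\exp\Big(-\frac{d^2}{2(1+t^2)}\Big).\]
As $d\to\infty$, all the mass of this law escapes to infinity. Therefore
\[\sup_{\varepsilon,d}\ \Prob(LR>q_2\mid\hat r=2)=1 .\]
Any proof of validity must thus balance the faces against each other.

\subsection{A reformulation on the sphere}\label{sec:sphere}
Let $\mu\in\C$, and put
\[e=\one/\sqrt n,\qquad u_j=Ea_j,\qquad \beta_j=\sqrt n\,(b_j-a_j^T\mu)\ge0,\]
\[\cP=\{x\in\R^n:\ u_j\cdot x\le\beta_j\text{ for all }j\}.\]
The polyhedron $\cP$ contains the origin. With $x=\sqrt n\,w$, formula \eqref{eq:LRw} becomes
\[1+LR=\min\{\|x\|^2:\ x\in\cP,\ e\cdot x=1\}.\]
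Call the minimizer $x(e)$ and put $t(e)=\sqrt{LR}$. Let $r(e)$ be the codimension of the face of $\cP$ containing $x(e)$ in its relative interior. The same indices are active at $x(e)$ and at $\hat\mu$. Hence
\begin{equation}\label{eq:rank}
r(e)\le\hat r,\quad\text{with equality if $S$ is nonsingular,}
\end{equation}
because $E$ then has full column rank.

The quantities $LR$ and $\hat r$ do not change when $e$ and $E$ are rotated together. By \eqref{eq:model}, we may replace $E$ by $\Gamma E$, with $\Gamma$ uniformly distributed and independent of $E$, and then transfer the rotation to $e$. \emph{We may therefore condition on $E$, regard $\cP$ as fixed, and take $e$ uniform on $\Sp$.} This use of symmetry is classical for Student's and Hotelling's statistics \citep{Efron,EE}.

We use the following standard facts about polyhedra \citep[Chapters 1 and 2]{Sch}. For a nonempty face $F$ of $\cP$, let $L_F$ be its direction space, $r_F$ its codimension, and $o_F$ the point of its affine hull nearest to the origin. Its outer normal cone $N_F$ spans $L_F^\perp$. Let $\Pi$ be the Euclidean projection on $\cP$. Then $\Pi(y)\in\ri F$ if and only if $y\in\ri F+N_F$, and in that case
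\begin{equation}\label{eq:proj}
\Pi(y)=o_F+y_F,
\end{equation}
where $y_F$ is the orthogonal projection of $y$ on $L_F$. The faces of $N_G$ are the cones $N_F$ with $F\supseteq G$. So the sets $\ri G+\ri N_F$, $G\subseteq F$, partition $\R^n$, and they have codimension $\dim F-\dim G$. We call those of codimension zero \emph{cells} and those of codimension one \emph{walls}.

Since $0\in\cP$,
\begin{equation}\label{eq:support}
u\cdot x\ge0\qquad\text{for all }x\in F,\ u\in N_F .
\end{equation}
Finally, for $x\in\cP$ with $e\cdot x=1$, the Karush--Kuhn--Tucker conditions give
\begin{equation}\label{eq:KKT}
x=x(e)\iff x=\Pi(se)\ \text{ for some }s>0 .
\end{equation}
Indeed, the right side says that $x$ minimizes $\frac12\|x\|^2-s\,e\cdot x$ over $\cP$. The multiplier $s$ is positive by comparison with the origin.

\subsection{The general case}
By \eqref{eq:KKT}, we can find $x(e)$ by following the path $s\mapsto\Pi(se)$ and stopping when $e\cdot\Pi(se)=1$. We shall show that, inside a face of codimension $r$, the path stops at a rate at least equal to the hazard rate $h_r/H_r$. We shall also show that its net movement between faces is towards higher codimension. The first lemma rests on a covariance inequality, as does the key lemma of \citet{AGZC}.

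\begin{lemma}\label{lem:tail}
Let $1\le r\le n-1$ and $m=n-1-r$. For all $t>0$ and $\kappa\ge0$,
\[\int_t^\infty h_r(s)(1-\kappa s)_+^m\,ds\le(1-\kappa t)_+^{m+1}H_r(t).\]
\end{lemma}
\begin{proof}
Let $Z$ have density $(m+1)t^{m+1}s^{-m-2}$ on $(t,\infty)$. The substitution $y=1/s$ gives
\[\Ex(1-\kappa Z)_+^m=(m+1)t^{m+1}\int_0^{1/t}(y-\kappa)_+^m\,dy=(1-\kappa t)_+^{m+1}.\]
Now $h_r(s)$ is proportional to $s^{-m-2}B(s)$, where $B(s)=(s^2/(1+s^2))^{n/2}$ is increasing. Since $(1-\kappa s)_+^m$ is nonincreasing,
\[\frac{1}{H_r(t)}\int_t^\infty h_r(s)(1-\kappa s)_+^m\,ds=\frac{\Ex[B(Z)(1-\kappa Z)_+^m]}{\Ex B(Z)}\le\Ex(1-\kappa Z)_+^m.\qedhere\]
\end{proof}

For a face $F$ with $1\le r_F\le n-1$ and for $t>0$, define
\[M_F(t)=\Prob\big(\exists s>0:\ \Pi(se)\in\ri F,\ \|\Pi(se)\|^2=1+t^2,\ e\cdot\Pi(se)<1\big).\]
This is the probability that the path reaches level $t$ in $F$ before it stops.

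\begin{lemma}[Hazard inequality]\label{lem:hazard}
Let $r=r_F\in\{1,\dots,n-1\}$. The measure $\Prob(t(e)\in dt,\ x(e)\in\ri F)$ has a density $f_F$ on $(0,\infty)$, and
\[M_F(t)\le\frac{H_r(t)}{h_r(t)}\,f_F(t).\]
If all $\beta_j$ are zero, then $f_F$ is a constant multiple of $h_r$.
\end{lemma}
\begin{proof}
Write $t=\tan\psi$, $\sigma=(1+t^2)^{1/2}$ and $m=n-1-r$. Let $\omega=e_F/\|e_F\|$, a unit vector of $L_F$. Given $\omega$, the vector $e$ lies on the hemisphere $\{e\cdot\omega>0\}$ of the $(r+1)$-dimensional space $U=\R\omega\oplus L_F^\perp$. The surface measure of $\Sp$ is $(e\cdot\omega)^m\,d\omega$ times the surface measure of this hemisphere.

Fix $\omega$. By \eqref{eq:proj}, the only point of $\ri F$ with norm $\sigma$ that the path can visit is
\[x=o_F+\rho\,\omega,\qquad \rho=(\sigma^2-\|o_F\|^2)^{1/2}.\]
We may assume $\rho>0$ and $x\in\ri F$, since the other cases contribute nothing. Use polar coordinates about $x$:
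\[e=\cos\delta\;x/\sigma+\sin\delta\;v,\qquad v\in U\cap x^\perp,\quad\|v\|=1,\quad0<\delta<\pi .\]
The surface element is $\sin^{r-1}\delta\,d\delta\,dv$. Let $Q:L_F^\perp\to U\cap x^\perp$ be the orthogonal projection along $x$. It is an isomorphism because $x\notin L_F^\perp$. For $s=\rho/(e\cdot\omega)$ we have $se-x\in L_F^\perp$ and $Q(se-x)=s\sin\delta\;v$. Thus the path visits $x$ if and only if $v\in QN_F$.

For such a $v$, write $v=u-\kappa x/\sigma$, where $u\in N_F$ and $\kappa=u\cdot x/\sigma$. By \eqref{eq:support}, $\kappa\ge0$. Since $u\cdot\omega=0$,
\[e\cdot\omega=(\rho/\sigma)(\cos\delta-\kappa\sin\delta).\]
This can be positive only if $\delta<\pi/2$. Moreover, $e\cdot x<1$ if and only if $\delta>\psi$.

Let $\xi_t$ be the image under $(\omega,v)\mapsto\kappa$ of the measure $(\rho/\sigma)^m\,dv\,d\omega/(c_{r,n}|\Sp|)$, restricted to $\{x\in\ri F,\ v\in QN_F\}$. Substituting $s=\tan\delta$, we obtain
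\begin{align}
M_F(t)&=c_{r,n}\int\!\!\int_\psi^{\pi/2}\sin^{r-1}\delta\,(\cos\delta-\kappa\sin\delta)_+^m\,d\delta\,\xi_t(d\kappa)\notag\\
&=\int\!\!\int_t^\infty h_r(s)(1-\kappa s)_+^m\,ds\,\xi_t(d\kappa).\label{eq:M}
\end{align}

We turn to the density, still with $\omega$ fixed. On the event $x(e)\in\ri F$, the values of $\rho$ and $t$ are the smooth functions of $e$ given by
\[e\cdot(o_F+\rho\omega)=1,\qquad 1+t^2=\|o_F\|^2+\rho^2 .\]
By \eqref{eq:KKT}, the part of the level set of $t$ lying in this event is $\{\delta=\psi,\ v\in QN_F,\ e\cdot\omega>0\}$. Differentiate the two equations in the direction of $\delta$, which is normal to the level set. This gives $(e\cdot\omega)\,d\rho=t\,d\delta$ and $\rho\,d\rho=t\,dt$, so
\[\frac1{\|\nabla t\|}=\frac{e\cdot\omega}{\rho}=\frac{1-\kappa t}{\sigma^2}.\]
The coarea formula now yields
\begin{align}
f_F(t)&=c_{r,n}\int\sin^{r-1}\psi\,(\cos\psi-\kappa\sin\psi)_+^m\,\frac{1-\kappa t}{\sigma^2}\,\xi_t(d\kappa)\notag\\
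&=h_r(t)\int(1-\kappa t)_+^{m+1}\,\xi_t(d\kappa).\label{eq:f}
\end{align}
The inequality follows from \eqref{eq:M}, \eqref{eq:f} and Lemma \ref{lem:tail}.

If all $\beta_j$ vanish, then $F$ is a cone, $o_F=0$, $\rho=\sigma$, $Q$ is the identity and $\kappa=0$. So $\xi_t$ is a point mass at zero which does not depend on $t$.
\end{proof}

\begin{lemma}[Flux inequality]\label{lem:flux}
Let $N$ be a polyhedral cone with nonempty interior in a Euclidean space of dimension $d\ge2$, with unit sphere $\Sp'$. Let $N_i$ be its facets and $\nu_i$ their inward unit normals. Suppose that $w\cdot u\ge0$ for all $u\in N$, and that $\varphi:[0,\infty)\to[0,\infty)$ is nonincreasing and right-continuous. Then
\[\sum_i(\nu_i\cdot w)\int_{N_i\cap\Sp'}\varphi(w\cdot u)\,du\ge0 .\]
\end{lemma}
\begin{proof}
By one-sided mollification and bounded convergence, we may assume that $\varphi$ is smooth. Put $z=w\cdot u$. The tangent vector field $\varphi(z)(w-zu)$ on $\Sp'$ has divergence
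\[\varphi'(z)(\|w\|^2-z^2)-(d-1)z\varphi(z),\]
which is nonpositive on $N\cap\Sp'$. By the divergence theorem, its inward flux through the boundary of $N\cap\Sp'$ is nonnegative. As $\nu_i\cdot u=0$ on $N_i$, this flux is the stated sum.
\end{proof}

We can now prove the main result.

\begin{proposition}[Type B, unknown covariance]\label{prop:main}
Let $n\ge2$, $p\ge1$ and $\alpha\in(0,1)$. Let $\C$ be a polyhedron and let $X$ satisfy \eqref{eq:model}. For every $\mu\in\C$,
\begin{equation}\label{eq:main}
\Prob(LR>q_{\hat r})\le\alpha\,\Prob(0<LR<\infty)\le\alpha\big(1-\Prob(\bar X\in\C)\big).
\end{equation}
If $A\mu=b$ and $S$ is almost surely nonsingular, then $LR$ is distributed as $\chi^2(r)/\chi^2(n-r)$ given $\hat r=r\ge1$, and both inequalities are equalities.
\end{proposition}
\begin{proof}
We work in the setting of Section \ref{sec:sphere}. By \eqref{eq:rank} and the monotonicity of $q_r$, it suffices to prove the first inequality with $r(e)$ in place of $\hat r$. For $t\ge0$ define
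\[g_r(t)=\min\{1,\alpha/H_r(t)\}-\alpha\quad(1\le r\le n-1),\qquad g_0=g_1,\qquad g_n=0 .\]
These functions are bounded, Lipschitz and nondecreasing in $t$, and they vanish at $t=0$. They are nonincreasing in $r$. For $1\le r\le n-1$ and $t\ne\sqrt{q_r}$, direct differentiation gives
\begin{equation}\label{eq:stein}
g_r(t)-\frac{H_r(t)}{h_r(t)}\,g_r'(t)=\ind{t^2>q_r}-\alpha .
\end{equation}
For $x\in\R^n$ put $t_x=((\|x\|^2-1)_+)^{1/2}$. When $\Pi(y)\in\ri F$, put $W(y)=g_{r_F}(t_{\Pi(y)})$. We follow $W$ along the ray $\{se:s>0\}$.

\medskip\noindent\emph{Step 1: the path.}
For almost every $e$, we have $e_F\neq0$ for all faces of positive dimension, and the ray passes through finitely many cells, crossing walls transversally. Indeed, almost every ray avoids the sets of codimension at least two and the hyperplanes through the origin. In the cell of $F$, \eqref{eq:proj} gives
\[\|\Pi(se)\|^2=\|o_F\|^2+s^2\|e_F\|^2,\qquad e\cdot\Pi(se)=e\cdot o_F+s\|e_F\|^2 .\]
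Both functions are continuous along the ray and start at zero. They are constant in the cell of a vertex and strictly increasing in every other cell.

Let $s^*$ be the first $s$ with $e\cdot\Pi(se)=1$. If there is none, put $s^*=\infty$. In that case $t(e)=\infty$ by \eqref{eq:KKT}, and the ray ends in the cell of a vertex, where $W=0$. If $t(e)=0$, then $e\in\cP$, $s^*=1$, and $W=0$ up to $s^*$.

If $0<t(e)<\infty$, then almost surely $s^*e$ is not on a wall. To see this, consider a wall $\ri G+\ri N_F$ such that $G$ has a point of norm greater than one. A stopping point $y=x+u$ on it is a zero of the polynomial $(x\cdot(x+u))^2-\|x+u\|^2$ in $(x,u)$. At $u=0$ this polynomial equals $\|x\|^4-\|x\|^2$, so it does not vanish identically. Its zero set is null in the wall, and so is its radial projection on $\Sp$.

Thus $s^*e$ lies in a cell. This is not the cell of a vertex, because $s^*$ is a first hitting time. Nor is it the interior of $\cP$, because $t(e)>0$. Hence $1\le r(e)\le n-1$.

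In all cases, the total change of $W(se)$ over $0<s<s^*$ is $g_{r(e)}(t(e))\ind{0<t(e)<\infty}$. It consists of a continuous part and of the sum $J$ of the jumps at the walls. The interior of $\cP$ adds nothing to the continuous part, since there $\|\Pi(se)\|=s<1$ before stopping. Neither do the vertices. By Tonelli's theorem,
\begin{equation}\label{eq:balance}
\sum_F\int_0^\infty g_{r_F}(t)f_F(t)\,dt=\sum_F\int_0^\infty g'_{r_F}(t)M_F(t)\,dt+\Ex J,
\end{equation}
where both sums are over the faces with $1\le r_F\le n-1$.

\medskip\noindent\emph{Step 2: $\Ex J\le0$.}
Consider a wall $\ri G+\ri N_F$, so that $r_G=r_F+1$. Let $\nu_F$ be the unit vector of $L_F\cap L_G^\perp$ pointing out of $F$ at $G$. It is also the inward normal of $N_G$ at its facet $N_F$. It is normal to the wall, and points from the cell of $F$ into the cell of $G$.

At a point $y=x+u$ of the wall, $\nu_F\cdot y=\nu_F\cdot x$. The ray through $y$ therefore makes the jump
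\[\operatorname{sign}(\nu_F\cdot x)\,(g_{r_G}-g_{r_G-1})(t_x).\]
It does so before stopping if and only if $x\cdot y<\|y\|$. The radial projection of the wall on $\Sp$ has Jacobian $|\nu_F\cdot x|\,\|y\|^{-n}$. Since $g_0=g_1$, it follows that
\begin{equation}\label{eq:jumps}
\Ex J=\frac1{|\Sp|}\sum_{G:\,r_G\ge2}\int_G(g_{r_G}-g_{r_G-1})(t_x)\,K_G(x)\,dx,
\end{equation}
where
\[K_G(x)=\sum_{F\supset G,\ r_F=r_G-1}(\nu_F\cdot x)\int_{N_F}\frac{\ind{x\cdot(x+u)<\|x+u\|}}{\|x+u\|^n}\,du .\]
The integrals in \eqref{eq:jumps} converge absolutely, because the jumps are bounded and a ray crosses each wall at most once.

In polar coordinates on $N_F$,
\[K_G(x)=\int_0^\infty l^{\,r_G-2}\sum_F(\nu_F\cdot x)\int_{N_F\cap\Sp}\varphi_l(x\cdot u)\,du\,dl,\]
with
\[\varphi_l(z)=\frac{\ind{\|x\|^2+lz<(\|x\|^2+2lz+l^2)^{1/2}}}{(\|x\|^2+2lz+l^2)^{n/2}} .\]
For $z\ge0$,
\[\frac{\partial}{\partial z}\,\frac{\|x\|^2+lz}{(\|x\|^2+2lz+l^2)^{1/2}}=\frac{l^2(z+l)}{(\|x\|^2+2lz+l^2)^{3/2}}>0 .\]
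So $\varphi_l$ is nonincreasing and right-continuous on $[0,\infty)$. Apply Lemma \ref{lem:flux} to the cone $N_G$ in $L_G^\perp$, with $w=o_G$, the projection of $x$ on that space. Its hypothesis is \eqref{eq:support}. We obtain $K_G(x)\ge0$. Since $g_{r_G}\le g_{r_G-1}$, formula \eqref{eq:jumps} gives $\Ex J\le0$.

\medskip\noindent\emph{Step 3: conclusion.}
As $g_r'\ge0$, Lemma \ref{lem:hazard}, \eqref{eq:balance} and Step 2 give
\[\sum_F\int_0^\infty\Big(g_{r_F}-\frac{H_{r_F}}{h_{r_F}}\,g'_{r_F}\Big)(t)\,f_F(t)\,dt\le0 .\]
By \eqref{eq:stein}, the left side equals
\[\Prob\big(q_{r(e)}<t(e)^2<\infty\big)-\alpha\,\Prob\big(0<t(e)<\infty\big).\]
Averaging over $E$ proves \eqref{eq:main}.

Suppose finally that $A\mu=b$ and $S$ is nonsingular. Then $LR<\infty$, $\hat r=r(e)$, and all $\beta_j$ vanish. The event $\{LR=0,\ \hat r\ge1\}$ is null, since on it $u_j\cdot e=0$ for some $u_j\ne0$. The remaining assertions follow from the last statement of Lemma \ref{lem:hazard}.
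\end{proof}

\begin{remark}\label{rem:known}
The known-covariance bound is a limiting case. Apply the proposition to Gaussian rows with mean $\mu/\sqrt n$ and to the polyhedron $\C/\sqrt n$. Then $Y=\sqrt n\bar X\sim\mathcal N_p(\mu,V)$ and $S/n\to V$. Hence $nLR$ tends to the statistic for known $V$, and $nq_r$ tends to the quantile of $\chi^2(r)$. For almost every $Y$, the active face is stable under small changes of the metric. Letting $n\to\infty$ in \eqref{eq:main} gives the bound of \citet{AGZC}, and its polyhedral version in \citet{CS}.
\end{remark}

\section{Using the remaining level}\label{sec:refined}
The bound \eqref{eq:main} leaves $\alpha\Prob(\bar X\in\C)$ unused. \citet{CS} recover this amount, for known $V$, by raising the level when $\hat r=1$ according to the distance to the other constraints. We adopt their idea, with a different measure of distance.

Let $\alpha\le1/2$, and let $d_j=Xa_j-b_j\one\in\R^n$. Suppose that $\hat r=1$ and $0<LR<\infty$. Choose a constraint $i$ that is active at $\hat\mu$ and violated by $\bar X$. The proof below shows that one exists, and any two of them are positive multiples of each other. Define
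\begin{equation}\label{eq:tau}
\tau=\sqrt{\frac n{1+LR}}\ \min_j\frac{\|d_i\|\,(b_j-a_j^T\hat\mu)}{\|d_i\|\|d_j\|-d_i\cdot d_j},\qquad\hat\alpha=\alpha\,(2-H_1(\tau)).
\end{equation}
The minimum is over the $j$ with nonzero denominator, and $\tau=\infty$ if there are none. In this situation the \emph{refined test} rejects when $H_1(\sqrt{LR})<\hat\alpha$. Otherwise it agrees with \eqref{eq:test}. Since $\alpha\le\hat\alpha\le2\alpha$, it rejects whenever \eqref{eq:test} does.

\begin{proposition}\label{prop:refined}
Under \eqref{eq:model}, for $\alpha\le1/2$ and every $\mu\in\C$, the refined test rejects with probability at most $\alpha$. If $A\mu=b$ and $S$ is almost surely nonsingular, it rejects with probability exactly $\alpha$.
\end{proposition}
\begin{proof}
We have $d_j=u_j-\beta_je$, so the refined test is also invariant under joint rotations of $e$ and $E$. We may again fix $\cP$ and take $e$ uniform. Rescale the constraints so that $\|u_j\|=1$ whenever $u_j\ne0$. The event $\{LR=q_1\}$ is null by Lemma \ref{lem:hazard}. So, up to a null set, the additional rejections form the set
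\[\D=\{e:\ \hat r=1,\ 0<LR<\infty,\ \alpha<H_1(\sqrt{LR})<\hat\alpha\}.\]
By Proposition \ref{prop:main}, it suffices to prove that $\Prob(\D)\le\alpha\Prob(e\in\cP)$, with equality in the stated case. We construct a map $\Phi:\D\to\cP\cap\Sp$ that expands measure by a factor of at least $1/\alpha$.

\medskip\noindent\emph{Step 1: the map.}
The latitude of a uniform point of $\Sp$, relative to a fixed pole, has a density $\lambda(\ell)$ proportional to $\cos^{n-2}\ell$ on $(-\pi/2,\pi/2)$. Let $\Lambda$ be its distribution function, so that $H_1(\tan\psi)=2(1-\Lambda(\psi))$. For $0<\theta<\pi/2$, define $\psi(\theta)\in(0,\pi/2)$ by
\[1-\Lambda(\psi(\theta))=\alpha\Lambda(\theta).\]
The function $\psi$ is smooth and decreasing, and
\begin{equation}\label{eq:psi}
\lambda(\psi)|\psi'|=\alpha\lambda(\theta),\qquad|\psi'|\le1 .
\end{equation}
For the inequality, $\cos(\psi+a)\le\cos\psi\cos a$ gives $\alpha\le2(1-\Lambda(\psi))\le\lambda(\psi)/\lambda(0)$. Hence $|\psi'|\le\lambda(\theta)/\lambda(0)\le1$.

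Let $e$ satisfy $\hat r=1$ and $0<LR<\infty$. Write $\sqrt{LR}=\tan\psi$, $e_0=x(e)/\|x(e)\|$ and $e=\cos\psi\,e_0+\sin\psi\,v$, with $v$ a unit vector orthogonal to $e_0$. By \eqref{eq:KKT}, $se-x(e)$ is a positive multiple of $u_i$ for some active $i$ and some $s>0$. Therefore
\[u_i=\sin\gamma\,e_0+\cos\gamma\,v,\qquad\sin\gamma=\beta_i\cos\psi,\qquad0\le\gamma<\pi/2 .\]
The unit vector $\omega=\cos\gamma\,e_0-\sin\gamma\,v$ is orthogonal to $u_i$. So $s\cos(\gamma+\psi)=se\cdot\omega=x(e)\cdot\omega>0$. It follows that $\gamma+\psi<\pi/2$, that $\beta_i<1$, and that
\[d_i=u_i-\beta_ie=\frac{\cos(\gamma+\psi)}{\cos\psi}\,v .\]
In particular $d_i\cdot e>0$, so constraint $i$ is violated by $\bar X$. Formula \eqref{eq:tau} now reads
\begin{equation}\label{eq:tau2}
\tau=\min_j\frac{-d_j\cdot e_0}{\|d_j\|-d_j\cdot v}.
\end{equation}
If $e\in\D$, then $\psi=\psi(\theta)$ for a unique $\theta$ with $0<\theta<\arctan\tau$. We set
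\[\Phi(e)=\cos\theta\,e_0-\sin\theta\,v .\]
By \eqref{eq:tau2}, $d_j\cdot\Phi(e)\le-\|d_j\|\sin\theta$ for all $j$. So every point $z$ of the spherical cap with center $\Phi(e)$ and radius $\theta$ satisfies $d_j\cdot z\le0$. The angle between $z$ and $e$ is at least $\psi$, and hence
\begin{equation}\label{eq:cap}
u_j\cdot z\le\beta_j\,e\cdot z\le\beta_j\cos\psi(\theta)\qquad\text{for all $j$ and all $z$ in the cap.}
\end{equation}
In particular, $\Phi(e)\in\cP$.

\medskip\noindent\emph{Step 2: the Jacobian.}
Partition $\D$ into sets $\D_i$ according to the smallest index $i$ available in Step 1. For $j$ with $u_j\neq0$ and $\beta_j<1$, put
\[\gamma_j(\theta)=\arcsin(\beta_j\cos\psi(\theta)),\qquad\ell_j^+=\gamma_j+\psi,\qquad\ell_j^-=\gamma_j-\theta .\]
Take $u_i$ as the pole. For $e\in\D_i$, the points $e$ and $\Phi(e)$ have the same longitude $\omega$, and their latitudes are $\ell_i^+(\theta)$ and $\ell_i^-(\theta)$. We have $\gamma_i'=\eta|\psi'|$, where $\eta=\beta_i\sin\psi/\cos\gamma_i\in[0,1)$. By \eqref{eq:psi},
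\[-(\ell_i^+)'=(1-\eta)|\psi'|>0,\qquad-(\ell_i^-)'=1-\eta|\psi'|\ge1-\eta>0 .\]
Also $\cos(\gamma_i+\psi)\le\cos\gamma_i\cos\psi$ and $\cos(\gamma_i-\theta)\ge\cos\gamma_i\cos\theta$. Therefore
\begin{align*}
\lambda(\ell_i^+)\,|(\ell_i^+)'|&\le(1-\eta)\cos^{n-2}\gamma_i\;\lambda(\psi)|\psi'|\\
&=\alpha(1-\eta)\cos^{n-2}\gamma_i\;\lambda(\theta)\le\alpha\,\lambda(\ell_i^-)\,|(\ell_i^-)'| .
\end{align*}
Integration in $(\omega,\theta)$ gives $\Prob(\D_i)\le\alpha\Prob(\Phi(\D_i))$, with equality if $\beta_i=0$.

\medskip\noindent\emph{Step 3: the images are almost disjoint.}
Let $\ell_j(z)$ be the latitude of $z$ relative to $u_j$. Put $\theta_j(z)=(\ell_j^-)^{-1}(\ell_j(z))$, a smooth function on an open subset of $\Sp$. Suppose that $z=\Phi(e)=\Phi(e')$, with $e\in\D_i$, $e'\in\D_j$ and $i\ne j$. Applied to $e$, \eqref{eq:cap} gives $\ell_j(z)\le\ell_j^-(\theta_i(z))$. Hence $\theta_j(z)\ge\theta_i(z)$, and by symmetry $\theta_i(z)=\theta_j(z)$.

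Two smooth functions have equal gradients at almost every point where they agree. But $e$ is reached from $z$ by traveling the distance $\theta_i(z)+\psi(\theta_i(z))$ along the great circle with direction $-\nabla\theta_i(z)$. The same holds for $e'$, with $j$ in place of $i$. Outside a null set of $z$ we would thus have $e=e'$, which is impossible. Summing over $i$,
\[\Prob(\D)\le\alpha\,\Prob(\Phi(\D))\le\alpha\,\Prob(e\in\cP).\]

\medskip\noindent\emph{Step 4: equality.}
Suppose that $A\mu=b$ and $S$ is nonsingular. Then $d_j=u_j\ne0$ and $\beta_j=0$ for all $j$, and $\hat r=r(e)$. It remains to show that $\Phi(\D)$ contains almost every $z\in\cP\cap\Sp$. For almost every such $z$, the maximum of $u_j\cdot z$ equals $-\sin\theta$ with $0<\theta<\pi/2$, and it is attained by only one of the distinct vectors $u_j$, say $u_i$. Write $z=\cos\theta\,e_0-\sin\theta\,u_i$, with $e_0\perp u_i$. Then
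\[-u_j\cdot e_0>(1-u_j\cdot u_i)\tan\theta>0\qquad\text{whenever }u_j\ne u_i .\]
Let $e=\cos\psi(\theta)\,e_0+\sin\psi(\theta)\,u_i$. By \eqref{eq:KKT}, $x(e)=e_0/\cos\psi(\theta)$. Thus $\hat r=1$, and $\tau>\tan\theta$ by \eqref{eq:tau2}. So $e\in\D$ and $\Phi(e)=z$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Orthant hypotheses}
Let $H_1:\mu_1\le0,\dots,\mu_p\le0$. Then $\hat r$ is the number of zero coordinates of $\hat\mu$. By Moreau's decomposition,
\[\frac{LR}{1+LR}=1-\frac1n\min_{c\ge0}\|\one-Xc\|^2 ,\]
so the statistic comes from one nonnegative least squares fit, as in \citet{KB}. The adaptive test compares this quantity with the $(1-\alpha)$ quantile of the $\mathrm{Beta}(\hat r/2,(n-\hat r)/2)$ distribution. It is valid on the whole orthant, also for $p\ge n$. In that regime it can reject only when $\hat r<n$, so it is of use when most inequalities are slack.

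\subsection{Isotonic hypotheses}
Let $H_1:\mu_1\le\dots\le\mu_p$, where the coordinates are repeated measurements with an unknown correlation structure. For nonsingular $S$, the estimator $\hat\mu$ is the isotonic regression of $\bar X$ in the metric $S^{-1}$. If it has $l<p$ distinct values, then $\hat r=p-l$, and the test compares $\frac{n-p+l}{p-l}LR$ with the $(1-\alpha)$ quantile of $F(p-l,\,n-p+l)$. Proposition \ref{prop:main} thus gives the unknown-covariance version of the conjecture of \citet{WD} and \citet{IH}. The refined test rejects with probability exactly $\alpha$ when $\mu_1=\dots=\mu_p$, for every nonsingular $V$ and $n>p$.

\section{The case of a general convex null}\label{sec:convex}
Let $\C$ now be any nonempty closed convex set. Assume that $n>p$ and that $X$ has a density, and define $LR$ by \eqref{eq:LR}. Let $\Pi_S$ be the projection on $\C$ in the metric $S^{-1}$. In coordinates where $S=I_p$, it is the $1$-Lipschitz gradient of a convex function. So it is differentiable almost everywhere, and the eigenvalues $\eta_1,\dots,\eta_p$ of $I_p-D\Pi_S(\bar X)$ lie in $[0,1]$. Given the data, let
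\begin{equation}\label{eq:bern}
\hat r=B_1+\dots+B_p,\qquad B_i\sim\mathrm{Bernoulli}(\eta_i)\text{ independently}.
\end{equation}
For a polyhedron, the $\eta_i$ are almost surely $0$ or $1$, and \eqref{eq:bern} agrees with the earlier definition. In general, the probabilities of the values of $\hat r$ are the normalized terms of the local Steiner formula. The next proof is a form of the weak continuity of support measures \citep[Chapter 4]{Sch}.

\begin{proposition}\label{prop:convex}
Assume \eqref{eq:model}, with $n>p$ and $X$ having a density. For every closed convex set $\C$, every $\mu\in\C$ and every $\alpha\in(0,1)$,
\[\Prob(LR>q_{\hat r})\le\alpha\big(1-\Prob(\bar X\in\C)\big).\]
Equality holds if $\C-\mu$ is a cone.
\end{proposition}
\begin{proof}
We may assume $\C\ne\R^p$. Choose polyhedra $\C_l$ decreasing to $\C$. If $\C-\mu$ is a cone, choose all their constraints to bind at $\mu$. We mark the corresponding quantities by the index $l$. Fix $S$. Then $\Pi_{S,l}\to\Pi_S$ pointwise and $LR_l\uparrow LR$.

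For $z>0$ let $T_z(y)=\Pi_S(y)+z(y-\Pi_S(y))$. Since $\Pi_S\circ T_z=\Pi_S$, the map $T_z$ is bi-Lipschitz with inverse $T_{1/z}$. Its Jacobian is
\[\prod_{i=1}^p(1-\eta_i+z\eta_i)=\sum_{r=0}^p\pi_r(y)z^r,\]
where $\pi_r(y)$ is the probability that $\hat r=r$ when $\bar X=y$. For a continuous function $\varphi$ with compact support, a change of variables gives
\[\sum_rz^r\int\varphi(y)\pi_r(y)\,dy=\int\varphi(T_{1/z}(y))\,dy .\]
The same identity holds for each $\C_l$. The maps $T_{z,l}$ fix $\mu$ and are uniformly Lipschitz, so the integrands on the right are supported in a common bounded set. By dominated convergence, the right side for $\C_l$ tends to that for $\C$, for every $z>0$. Comparing coefficients, $\int\varphi\,\pi_{r,l}\to\int\varphi\,\pi_r$. As $0\le\pi_{r,l}\le1$, this extends to every integrable $\varphi$.

Take for $\varphi$ the conditional density of $\bar X$ given $S$, multiplied by $\ind{LR>q_r}$. Since $\ind{LR_l>q_r}\uparrow\ind{LR>q_r}$, summing over $r$ and averaging over $S$ gives
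\[\Prob(LR_l>q_{\hat r_l})\to\Prob(LR>q_{\hat r}).\]
Also $\Prob(\bar X\in\C_l)\to\Prob(\bar X\in\C)$. Both assertions now follow from Proposition \ref{prop:main}.
\end{proof}

Replacing $\hat r$ by the rank of $I_p-D\Pi_S(\bar X)$ gives a valid test without randomization, in general a conservative one.

\section{Size and power comparison}\label{sec:power}
In this section the rows of $X$ are independent $\mathcal N_p(\mu,V)$, $n>p$, and $\C$ is a polyhedron. The size of a test is the supremum of its rejection probability over $\mu\in\C$ and positive definite $V$. The mixture in part (ii) below is the one found by \citet{Per}; we include the short argument.

\begin{proposition}\label{prop:size}
(i) Unless $\C$ is a half-space, the test \eqref{eq:test} has size exactly $\alpha$.

(ii) Suppose that $p\ge2$ and that $\C$ has a vertex. If the test $\{LR>c\}$ has size at most $\alpha$, then
\[\tfrac12H_{p-1}(\sqrt c)+\tfrac12H_p(\sqrt c)\le\alpha,\]
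and hence $c>q_{p-1}$.
\end{proposition}
\begin{proof}
(i) Fix $\mu$ on the boundary of $\C$, and let $V=\varepsilon^2V_0$ with $\varepsilon\to0$. With probability tending to one, the test agrees with the test of the constraints binding at $\mu$. By the equality case of Proposition \ref{prop:main}, the rejection probability tends to $\alpha\Prob(Z\notin\C_\mu)$, where $Z\sim\mathcal N_p(0,V_0)$ and $\C_\mu$ is the tangent cone at $\mu$.

If $\C$ has empty interior, this limit is $\alpha$. If $\C$ has interior points and a face of codimension two, take $\mu$ in the relative interior of that face. Then $\C_\mu$ is defined by two linearly independent constraints. Choosing $V_0$ so that their correlation tends to $-1$ makes $\Prob(Z\in\C_\mu)$ tend to zero. In the only remaining case, $\C$ is a slab. For $V=\varepsilon^{-2}I_p$ the test then tends to the two-sided $t$ test at level $\alpha$.

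(ii) Let $\mu$ be a vertex. In suitable affine coordinates, $\mu=0$ and
\[\C\subseteq\{\theta:\ \theta_1\ge\|(\theta_2,\dots,\theta_p)\|\}.\]
Take $V=\operatorname{diag}(1,M^2,\dots,M^2)$ and rescale the coordinates so that the covariance is $I_p$. The enclosing cone becomes $\{\theta_1\ge M\|(\theta_2,\dots,\theta_p)\|\}$, which decreases to a half-line as $M\to\infty$. So the size is at least $\Prob(LR>c)$ computed for a half-line with apex $\mu$. For a half-line, symmetry shows that $\hat r$ equals $p-1$ or $p$ with probability $1/2$ each. The conditional laws in Proposition \ref{prop:main} give the stated bound. The last claim follows from $H_p>H_{p-1}$.
\end{proof}

Thus, when $\C$ has a vertex, the adaptive test has a strictly smaller critical value than the classical test on every sample with $\hat r<p$. It can lose a rejection only when $\hat\mu$ is a vertex. For the orthant with $V=I_p$ known, \citet{AGZC} observe an advantage only up to about $p/2$ violated constraints. The advantage is wider for unknown $V$ because a fixed critical value must allow for the worst covariance.

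\section{Discussion}
The adaptive critical value needs no knowledge of the covariance matrix. The finite-sample bound keeps its known-covariance form, although the conditional bound on a single face can fail completely. The excess on such a face is offset by the others, and this is what the flux inequality expresses.

The results have three limitations. First, the error condition \eqref{eq:model} is a joint symmetry of the sample, and it does not cover general independent non-Gaussian rows. Second, the test for a curved convex set is randomized, and we have not extended the refinement to that case. Third, the test \eqref{eq:test} ignores a sufficiently distant constraint exactly, but the refined test does so only approximately. As $b_j\to\infty$, the contribution of constraint $j$ to $\tau$ tends to $\sqrt{1+LR}-\sqrt{LR}$ and not to infinity. For bounded $nLR$, the resulting loss in $\hat\alpha$ is exponentially small in $n$.

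\end{document}
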